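\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheoremstyle{para}{\topsep}{\topsep}{}{0pt}{\bfseries}{.}{5pt}{\thmnumber{#2}\thmnote{ \textnormal{(#3)}}}
\theoremstyle{para}
\newtheorem{dfn}[thm]{}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{comm}[thm]{Comment}
\newtheorem{exm}[thm]{Example}

\newcommand\pl{\parallel}
\newcommand\id{\mathrm{id}}
\newcommand\K{\mathsf{K}}
\newcommand\ev[1]{\langle #1\rangle}

\title{Coherence and undecidability in the tensor product of monoidal theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The tensor product of two monoidal theories makes the operations of each interchange with those of the other. Hadzihasanovic lifted it to a smash product of presentations, and conjectured that the smash product of coherent presentations is coherent, or at least that a coherent presentation can be extracted from it. We show that interchange alone can simulate any computation: there are two finitely generated \emph{free} theories, one with only two operations, whose tensor product has an undecidable word problem and no finite coherent presentation. This refutes both forms of the conjecture. We then identify cases in which it holds. For free props, we find the exact condition on operations without inputs or outputs that guarantees coherence. In the presence of relations, the conjecture is true for an operad and a co-operad, which covers bialgebras, and false for two operads, even when one is the theory of monoids.
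\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Two algebraic structures on one object \emph{interchange} if every operation of the first is a homomorphism for the second. The theory of such pairs is the \emph{tensor product} of the two theories. It was introduced by Peter Freyd for algebraic theories \cite{Fre66}, by J.~M.~Boardman and R.~M.~Vogt for operads \cite{BV73}, and by Philip Hackney and Marcy Robertson for props, whose operations may have any number of inputs and outputs \cite{HR15}. It is easy to write down generators and relations for a tensor product, and hard to say what they generate. Zbigniew Fiedorowicz and Vogt point to the word problem as the reason why so little is known in general \cite{FV15}.

Amar Hadzihasanovic proposed a way to gain control over these relations \cite{Had21}. He proved that the tensor product is the low-dimensional part of a smash product of directed spaces. Given two presentations, the smash product returns generators and relations for the tensor product, together with \emph{syzygies}, that is, relations among the relations. A presentation is \emph{coherent} if its syzygies suffice to identify any two proofs of the same equation.

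Having examined the theory of bialgebras, he conjectured that the smash product of two coherent presentations is coherent, or at least that a coherent presentation can be extracted from it \cite[Section 6]{Had21}. Coherence theorems for composite theories could then be assembled from those of their factors.

We show that both forms of the conjecture fail, already when the factors have no relations at all. Our main result, Theorem \ref{thm:main}, is the following.
\begin{quote}
\emph{There are two finitely generated free theories whose tensor product has an undecidable word problem and admits no finite coherent presentation.}
\end{quote}
This holds for the braided tensor product of \cite{Had21} and for the tensor product of props. In a free prop, equality is just isomorphism of finite graphs, so all of the complexity is created by interchange. Since the statement concerns every finite presentation, no finite repair of the smash product is possible.

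Three further results delimit the failure. Call an operation a \emph{source} if it has no inputs, and a \emph{sink} if it has no outputs.
\begin{enumerate}
\item For free props, the conjecture holds if one factor has no sinks and the other has no sources. For every other way of allowing sources and sinks, some tensor product has no finite coherent presentation (Theorem \ref{thm:dichotomy}).
\item For an operad and a co-operad, with arbitrary relations, the conjecture holds (Theorem \ref{thm:operad-cooperad}). This includes the example that suggested it.
\item There is an operad, with a finite terminating presentation whose rules never overlap, whose tensor product with \emph{any} finitely presented operad with a constant has an undecidable word problem and no finite coherent presentation (Theorem \ref{thm:two-operads}).
\end{enumerate}

The conjecture is informal, and leaves the definition of coherence open. We use the standard one, due to Craig Squier. Our negative results rely only on a weak consequence of it: in a finite coherent presentation, all loops of rewriting steps are generated by loops of bounded length.

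\subsection*{Computing with the interchange law}

The first factor in the main theorem is free on two sorts $a,b$ and two operations
\[
\beta\colon () \to (b), \qquad \gamma\colon () \to (a,b).
\]
Its tensor product with a theory $S$ receives two copies of $S$, indexed by $a$ and $b$. Interchange with $\beta$ says that, in the $b$-copy, any two diagrams of type $() \to W$ are equal. Interchange with $\gamma$ says that the same is true in the $a$-copy, provided that an identical diagram lies alongside in the $b$-copy.

The $b$-copy therefore acts as a catalyst. Whenever it can supply wires of sorts $W$, all diagrams $() \to W$ become equal in the $a$-copy. We choose which words it can supply by giving $S$ operations $W \to (\star)$, and giving the $b$-copy a single output of sort $\star$.

The equations obtained in this way are crude, since they identify everything of a given type. The task is to design $S$ so that each chosen type contains just two diagrams, the two sides of one instruction of a machine.

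\subsection*{Related work}

Coherent presentations, their independence from the choice of generators, and their construction from confluence come from \cite{SOK94}. They were extended to monoidal theories by Yves Guiraud and Philippe Malbos \cite{GM09,GM12}, and to Gray-categories by Simon Forest and Samuel Mimram \cite{FM21}. Lemmas \ref{lem:squier} and \ref{lem:invariance} are adaptations of Squier's arguments. Simple connectivity at a large scale is a familiar idea in geometric group theory, and Example \ref{exm:flux} resembles the examples of \cite{SOK94,LP91}.

The closest earlier results on tensor products of free theories are positive. Murray Bremner and Vladimir Dotsenko gave a combinatorial model for tensor products of absolutely free operads \cite{BD20}, and generators and relations for free properads are studied in \cite[Chapter 4]{HRY15}. That interchange identifies constants, which we exploit in Section \ref{sec:two-operads}, is classical; see \cite{FV15}. Antonin Delpeuch and Jamie Vicary showed that equality in free braided monoidal categories is at least as hard as unknotting \cite{DV21}. Our undecidability has a different origin, since it survives when all knotting is forgotten.

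In the positive results, the absence of overlaps is the principle behind Yves Lafont's interaction nets \cite{Laf90}, and counting paths to prove termination is used for bialgebras in \cite{BGKSZ22}. The factorisation of the theory of bialgebras into comonoid and monoid parts is due to Teimuraz Pirashvili \cite{Pir02} and Steve Lack \cite{Lac04}. Homotopy coherent bialgebras are related to smash products of $(\infty,\infty)$-categories in \cite{JFR25}.

\subsection*{Structure of the article}

Section \ref{sec:presentations} defines coherent presentations and their smash product, and establishes the obstruction used in all our counterexamples. Section \ref{sec:computation} proves the main theorem. Section \ref{sec:free} treats free theories, and Section \ref{sec:relations} treats operads and co-operads.

No knowledge of diagrammatic sets is needed. We write $f;g$ for sequential composition, in diagrammatic order, and $f \pl g$ for parallel composition. The symbol $\otimes$ is reserved for the tensor product of theories.

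\subsection*{Outlook and open problems}

We prove the positive half of Theorem \ref{thm:dichotomy} for props only. Its braided version is established here just for the case of an operad and a co-operad.

We do not know whether the word problem is decidable when one free prop has both sources and sinks while the other has neither, although finite coherence fails there. Nor do we know whether the main theorem holds with one-sorted factors.

Finally, we only consider syzygies between derivations. The higher cells of the smash product play no part in this article.

\section{Presentations of monoidal theories} \label{sec:presentations}

\subsection{Diagrams and derivations}

\begin{dfn}[Signature]
A \emph{signature} $\Sigma$ consists of a set of \emph{sorts} and a set of \emph{operations} $\varphi\colon A \to B$, where $A$ and $B$ are finite words of sorts. An operation is a \emph{source} if $A$ is empty and a \emph{sink} if $B$ is empty. A \emph{constant} is a source with one output.
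\end{dfn}

\begin{dfn}[Diagram]
A \emph{pro} is a strict monoidal category whose monoid of objects is free on a set of sorts. A \emph{prob} is a braided pro, and a \emph{prop} is a symmetric pro. We call these \emph{planar}, \emph{braided}, and \emph{symmetric} theories. Unless we specify one, our definitions apply to all three flavours.

A \emph{diagram} over $\Sigma$ is a morphism of the free theory $F\Sigma$. By \cite{JS91}, a symmetric diagram is an isomorphism class of finite directed acyclic graphs, with vertices labelled by operations and wires by sorts. The inputs and outputs of each vertex, and those of the whole graph, are numbered in accordance with their types. Planar and braided diagrams have an underlying symmetric diagram, so we may also speak of their vertices and wires.
\end{dfn}

\begin{dfn}[Context]
A \emph{context} is a diagram $E$ over $\Sigma + \{\square\}$ in which the new operation $\square$, the \emph{hole}, labels exactly one vertex. We write $E[f]$ for the result of substituting a diagram $f$ for the hole. Contexts $E[-,-]$ with two holes are defined in the same way.
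\end{dfn}

\begin{dfn}[Derivation]
A \emph{presentation} $(\Sigma,R)$ is a signature with a set of \emph{rules} $\rho\colon \rho^- \Rightarrow \rho^+$ between diagrams of the same type. Its \emph{derivation graph} has the diagrams as vertices, and an edge
\[
E[\rho]\colon E[\rho^-] \to E[\rho^+],
\]
called a \emph{step}, for each rule $\rho$ and each context $E$ whose hole has the type of $\rho$.

A \emph{derivation} is a path in this graph, which may traverse steps in either direction. We write $p \cdot q$ for concatenation. A derivation can be placed in a context, which preserves its length.

The components of the derivation graph are the morphisms of the \emph{presented theory}. The \emph{word problem} asks whether two given diagrams lie in the same component. Presentations of the same theory are understood to have the same sorts.
\end{dfn}

\begin{dfn}[Coherent presentation]
A context with two holes and a pair of rules $\rho,\tau$ determine a \emph{Peiffer square}, the closed derivation of length 4 formed by
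\[
E[\rho,\tau^-] \cdot E[\rho^+,\tau] \quad \text{and} \quad E[\rho^-,\tau] \cdot E[\rho,\tau^+].
\]
Let $Z$ be a set of closed derivations, called \emph{syzygies}. Attach a disc to the derivation graph along each Peiffer square and along each $E[\zeta]$ with $\zeta \in Z$. We say that $(\Sigma,R,Z)$ is \emph{coherent} if every closed derivation is null-homotopic in the resulting complex. It is \emph{finite} if $\Sigma$, $R$, and $Z$ are finite.

We identify a signature $\Sigma$ with $(\Sigma,\varnothing,\varnothing)$, which is a coherent presentation of $F\Sigma$.
\end{dfn}

\begin{dfn}[Composing derivations] \label{dfn:track}
Consider the homotopy relation generated by any class of closed derivations that contains the Peiffer squares and is stable under contexts. Given derivations $p\colon f \to f'$ and $q\colon g \to g'$ of suitable types, let
\[
p;q := (p;g) \cdot (f';q), \qquad p \pl q := (p \pl g) \cdot (f' \pl q).
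\]
By the Peiffer squares, we could equally apply $q$ first, so these operations are functorial with respect to concatenation.

They also satisfy the axioms of a theory. Indeed, by functoriality it suffices to check an axiom when one variable is a step and the others are derivations of length 0, and then it is an instance of the same axiom for contexts.

Thus homotopy classes of derivations are the morphisms of a theory. If $\alpha$ assigns to each operation in a diagram $E$ a class of derivations of the same type, we may evaluate $E$ to a class $E\ev{\alpha}$, and
\begin{equation} \label{eq:functorial}
E\ev{\alpha} \cdot E\ev{\alpha'} = E\ev{\alpha \cdot \alpha'}
\end{equation}
whenever the right-hand side is defined.
\end{dfn}

\begin{lem} \label{lem:squier}
Suppose that a presentation $(\Sigma,R)$ has the following properties.
\begin{enumerate}
\item Some function $\mu$ from diagrams to $\mathbb{N}$ strictly decreases along every step.
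\item Any two distinct steps out of the same diagram are the two initial sides of a Peiffer square.
\end{enumerate}
Then each component contains exactly one \emph{normal} diagram, that is, one with no step out of it, and $(\Sigma,R,\varnothing)$ is coherent.
\end{lem}
\begin{proof}
We show by induction on $\mu(f)$ that any two forward derivations from $f$ to normal diagrams have the same target and are homotopic. If they begin with the same step, the inductive hypothesis applies. Otherwise, complete their first steps to a Peiffer square, continue from its far corner to a normal diagram, and apply the inductive hypothesis twice.

Let $n_f$ be the resulting class. Every step $f \to g$ is homotopic to $n_f \cdot n_g^{-1}$, and both claims follow.
\end{proof}

\subsection{An obstruction to coherence}

\begin{dfn}[$N$-Simply connected graph]
A graph is \emph{$N$-simply connected} if all its components become simply connected when a disc is attached along every closed path of length at most $N$.
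\end{dfn}

\begin{lem} \label{lem:invariance}
If a theory has a finite coherent presentation, then the derivation graph of each of its finite presentations is $N$-simply connected for some $N$.
\end{lem}
\begin{proof}
Let $(\Sigma',R',Z')$ be a finite coherent presentation. Its derivation graph is $N'$-simply connected, where $N'$ is the largest of 4 and the lengths of the syzygies.

Let $(\Sigma,R)$ be any finite presentation. Choose strict functors $u\colon F\Sigma \to F\Sigma'$ and $v\colon F\Sigma' \to F\Sigma$ that fix the sorts and send each operation to a diagram representing the same morphism. For each $\rho \in R$, choose a derivation $u(\rho)$ from $u(\rho^-)$ to $u(\rho^+)$, and let $u(E[\rho]) := u(E)[u(\rho)]$. Do the same for $v$.

Now $u$ and $v$ act on derivations, and $v$ multiplies lengths by at most a constant $L$. Hence, for each closed derivation $p$ of $(\Sigma,R)$, the derivation $vu(p)$ is a product of conjugates of closed derivations of length at most $LN'$.

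For each operation $\varphi$ of $\Sigma$, choose a derivation $\eta_\varphi$ from $\varphi$ to $vu(\varphi)$. Then $\eta_f := f\ev{\eta}$ is a derivation from $f$ to $vu(f)$, defined up to Peiffer squares. Take $N \geq \max\{4, LN'\}$ so large that, for each of the finitely many rules,
\[
\rho \cdot \eta_{\rho^+} \quad \text{and} \quad \eta_{\rho^-} \cdot vu(\rho)
\]
have representatives of total length at most $N$. Modulo closed derivations of length at most $N$, equation (\ref{eq:functorial}) gives
\[
E[\rho] \cdot \eta_{E[\rho^+]} = E\ev{\eta,\, \rho \cdot \eta_{\rho^+}} = E\ev{\eta,\, \eta_{\rho^-} \cdot vu(\rho)} = \eta_{E[\rho^-]} \cdot vu(E[\rho]),
\]
where the second argument is the value assigned to the hole. So every closed derivation $p$ is conjugate to $vu(p)$, which is null-homotopic.
\end{proof}

\begin{dfn}[Realising a graph]
A braided presentation determines a symmetric one, and there is an evident map from the braided to the symmetric derivation graph. We say that the presentation \emph{realises} a graph $\Gamma$ if there exist
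\begin{enumerate}
\item a union $\mathcal{U}$ of components of the symmetric derivation graph, with a map of graphs $\pi\colon \mathcal{U} \to \Gamma$, which may collapse edges to vertices;
\item for each vertex $z$ of $\Gamma$, a braided diagram $\ulcorner z \urcorner$ lying over $\mathcal{U}$, such that $\pi(\ulcorner z \urcorner) = z$;
\item for each edge of $\Gamma$ between $z$ and $z'$, a braided derivation from $\ulcorner z \urcorner$ to $\ulcorner z' \urcorner$ whose image in $\Gamma$ is homotopic to that edge, relative to its ends.
\end{enumerate}
In all our examples, $\ulcorner z \urcorner$ is computable from $z$.
\end{dfn}

\begin{prop} \label{prop:obstruction}
Suppose that a finite braided presentation realises $\Gamma$. The following hold for both the prob and the prop that it presents.
\begin{enumerate}
\item The diagrams $\ulcorner z \urcorner$ and $\ulcorner z' \urcorner$ represent the same morphism if and only if $z$ and $z'$ are connected in $\Gamma$.
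\item If $\Gamma$ is not $N$-simply connected for any $N$, the theory has no finite coherent presentation.
\end{enumerate}
\end{prop}
\begin{proof}
A path in $\Gamma$ gives a braided derivation, a braided derivation gives a symmetric one, and a symmetric derivation in $\mathcal{U}$ gives a path in $\Gamma$. This proves the first claim.

If the theory has a finite coherent presentation, its given derivation graph is $N$-simply connected for some $N$, by Lemma \ref{lem:invariance}. Each closed path in $\Gamma$ is homotopic to the image of a closed derivation. The latter is a product of conjugates of closed derivations of length at most $N$ in the same component, and $\pi$ does not increase lengths. So $\Gamma$ is $N$-simply connected.
\end{proof}

\subsection{The smash product of presentations}

\begin{dfn}[Tensor product of signatures]
Let $\Sigma$ and $\Theta$ be signatures. The signature $\Sigma \otimes \Theta$ has a sort $a \otimes c$ for each sort $a$ of $\Sigma$ and $c$ of $\Theta$. For words $A = (a_1,\ldots,a_n)$ and $C = (c_1,\ldots,c_p)$, let $A \otimes C$ list the $a_i \otimes c_k$ in the lexicographic order of $(i,k)$. The operations are
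\[
\varphi \otimes c\colon A \otimes c \to B \otimes c, \qquad a \otimes \psi\colon a \otimes C \to a \otimes D
\]
for $\varphi\colon A \to B$ in $\Sigma$ and $\psi\colon C \to D$ in $\Theta$. Vertices with these labels are called \emph{$\Sigma$-vertices} and \emph{$\Theta$-vertices}, respectively. Both $- \otimes c$ and $a \otimes -$ extend to strict functors on diagrams.

Let $\theta_{A,C}$ be the positive braid from $A \otimes C$ to $(A \otimes c_1, \ldots, A \otimes c_p)$ that transposes the order of the indices, and in which any two strands cross at most once. For planar diagrams $f\colon A \to B$ and $g\colon C \to D$, let
\begin{align*}
A \otimes g &:= (a_1 \otimes g) \pl \ldots \pl (a_n \otimes g), \\
f \otimes C &:= \theta_{A,C} \,;\, \big((f \otimes c_1) \pl \ldots \pl (f \otimes c_p)\big) \,;\, \theta_{B,C}^{-1}.
\end{align*}
The \emph{interchange equation} of $f$ and $g$ is
\begin{equation} \label{eq:interchange}
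(f \otimes C) ; (B \otimes g) = (A \otimes g) ; (f \otimes D).
\end{equation}
For operations $\varphi,\psi$, the \emph{interchange rule} $\varphi \otimes \psi$ is this equation, oriented from left to right.
\end{dfn}

\begin{lem} \label{lem:chi}
For all planar diagrams $f$ and $g$, there is a braided derivation $\chi_{f,g}$ from the left to the right side of \textup{(\ref{eq:interchange})} that uses only interchange rules.
\end{lem}
\begin{proof}
The claim holds for operations and identities, and is stable under sequential composition in each variable. For parallel composition, recall that a positive braid in which any two strands cross at most once is determined by its permutation.

It follows that $\theta_{AA',C}$ is $\theta_{A,C} \pl \theta_{A',C}$ followed by a braid of the cables $A \otimes c_k$ and $A' \otimes c_k$. By naturality, $(f \pl f') \otimes C = (f \otimes C) \pl (f' \otimes C)$, which settles the first variable.

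Similarly, $\theta_{A,CC'}$ is a braid of the cables $a_i \otimes C$ and $a_i \otimes C'$ followed by $\theta_{A,C} \pl \theta_{A,C'}$. By naturality, the equation of $f$ and $g \pl g'$ is, up to composition with braids, the parallel composite of the equations for $g$ and for $g'$.
\end{proof}

\begin{dfn}[Smash product]
Let $X = (\Sigma,R,Z)$ and $Y = (\Theta,R',Z')$ be planar presentations with syzygies. Their \emph{smash product} $X \wedge Y$ is the braided presentation with signature $\Sigma \otimes \Theta$, whose rules are
\begin{itemize}
\item $\rho \otimes c$ and $a \otimes \tau$, for $\rho \in R$ and $\tau \in R'$;
\item the interchange rules $\varphi \otimes \psi$;
\end{itemize}
and whose syzygies are
\begin{itemize}
\item $\zeta \otimes c$ and $a \otimes \zeta'$, for $\zeta \in Z$ and $\zeta' \in Z'$;
\item for each $\rho \in R$ of type $A \to B$ and each operation $\psi\colon C \to D$, a syzygy $\rho \otimes \psi$ identifying
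\[
\big((\rho \otimes C);(B \otimes \psi)\big) \cdot \chi_{\rho^+,\psi} \quad \text{with} \quad \chi_{\rho^-,\psi} \cdot \big((A \otimes \psi);(\rho \otimes D)\big),
\]
where $\rho \otimes C$ applies each $\rho \otimes c_k$ in turn;
\item the analogous syzygies $\varphi \otimes \tau$ for $\tau \in R'$.
\end{itemize}
None of our results depends on the choice of the derivations $\chi$.
\end{dfn}

\begin{comm}
These data are the algebraic form of the generating cells, up to dimension 5, of the smash product in \cite[Section 6]{Had21}. There, the second factor is dualised so that its orientation comes out as above.

The tensor product of two pros is defined in \cite[Section 5.1]{Had21} by imposing (\ref{eq:interchange}) for all $f$ and $g$. By Lemma \ref{lem:chi}, it is presented by $X \wedge Y$. As shown in the same section, its symmetric quotient is the Hackney--Robertson tensor product of the props generated by the two pros.

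In these terms, the conjecture says that $X \wedge Y$ is coherent whenever $X$ and $Y$ are. Its weaker form implies that, if $X$ and $Y$ are finite and coherent, the tensor product has \emph{some} finite coherent presentation.
\end{comm}

\section{Interchange as computation} \label{sec:computation}

\subsection{Machines}

\begin{dfn}[Two-stack system]
A \emph{two-stack system} is a finite alphabet $\mathcal{A}$ with a finite set of \emph{instructions} $l \leftrightarrow r$, where $l$ and $r$ are elements of the monoid $\mathcal{A}^* \times \mathcal{A}^*$ other than the unit. Its \emph{graph} has $\mathcal{A}^* \times \mathcal{A}^*$ as set of vertices, and an edge between $lw$ and $rw$ for each instruction and each $w \in \mathcal{A}^* \times \mathcal{A}^*$. We write $\varepsilon$ for the empty word.
\end{dfn}

\begin{lem} \label{lem:bad-system}
There is a two-stack system whose graph has an undecidable connectivity problem and is not $N$-simply connected for any $N$.
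\end{lem}
\begin{proof}
By the theorem of Post and Markov, there is a finite semigroup presentation, with generators $\mathcal{A}_0$ and relations $u_j = v_j$, whose word problem is undecidable \cite{Pos47}. Take the instructions
\[
(x,\varepsilon) \leftrightarrow (\varepsilon,x) \quad (x \in \mathcal{A}_0), \qquad (\varepsilon,u_j) \leftrightarrow (\varepsilon,v_j).
\]
Read $(w_1,w_2)$ as the reverse of $w_1$ followed by $w_2$. The first instructions move a cursor along this word and the others apply a relation at the cursor. So $(\varepsilon,w)$ and $(\varepsilon,w')$ are connected if and only if $w = w'$ in the semigroup.

Next, add four new letters $0,1,y,\$$ and the instructions
\[
(py,\varepsilon) \leftrightarrow (p,y) \quad (p = 0,1), \qquad (0\$,\varepsilon) \leftrightarrow (1\$,\varepsilon), \qquad (0,\$) \leftrightarrow (1,\$).
\]
Neither group of instructions applies to words in the alphabet of the other. For $k \geq 1$, the vertices $(py^i\$,\, y^j\$)$ with $i+j = k$ form a component which is a cycle of length $2k+2$.
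\end{proof}

We split the instructions into moves that each change the sort of a wire.

\begin{dfn}[Machine]
A \emph{machine} consists of
\begin{enumerate}
\item two disjoint finite directed graphs $G_1, G_2$, with base vertices $\bullet_1, \bullet_2$, in which the two ends of every edge are distinct;
\item a finite directed graph, whose vertices are called \emph{states} and whose edges are called \emph{transitions};
\item for each state $q$, vertices $q_1$ of $G_1$ and $q_2$ of $G_2$;
\item for each transition $e\colon q \to q'$, an index $i \in \{1,2\}$ and an edge $x(e)\colon q_i \to q'_i$ of $G_i$, such that $q_j = q'_j$ for the other index $j$.
\end{enumerate}
In particular, $(q_1,q_2) \neq (q'_1,q'_2)$ for each transition $q \to q'$.

A \emph{configuration} is a triple $(q,u_1,u_2)$, where $u_i$ is a directed path from $q_i$ to $\bullet_i$. The \emph{configuration graph} has the configurations as vertices. A transition $e\colon q \to q'$ with index 1 gives an edge labelled $e$ between
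\[
(q,\, x(e)u_1,\, u_2) \quad \text{and} \quad (q',u_1,u_2)
\]
for each configuration $(q',u_1,u_2)$, and similarly for index 2. Observe that each configuration lies on at most one edge with a given label.
\end{dfn}

\begin{lem} \label{lem:machine}
For each two-stack system there is a machine such that every presentation realising its configuration graph also realises the graph of the system.
\end{lem}
\begin{proof}
Let $G_i$ consist of one directed cycle of length 2 through $\bullet_i$ for each letter. Closed paths at $\bullet_i$ are then the same as words.

Take a state $*$ with $*_i = \bullet_i$. For each instruction $l \leftrightarrow r$, add a state $m$ with $m_i = \bullet_i$, and two chains of transitions from $*$ to $m$, through new states. The labels of the first chain spell the two components of $l$ in turn, and those of the second spell the two components of $r$.

Configurations in state $*$ are the vertices of the graph of the system. An edge between $lw$ and $rw$ lifts to the path that follows the first chain forwards to $(m,w)$, then the second chain backwards.

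Conversely, a transition can always be followed backwards, in a unique way. Send each configuration to one in state $*$ by going backwards along its chain, using the first chain if its state is $m$. This collapses all edges, except those labelled by the last transition of a second chain, which are sent to the corresponding edges between $lw$ and $rw$. Composing a realisation with this map and these lifts gives the result.
\end{proof}

\subsection{The signature of a machine}

Let $\K$ be the signature with sorts $a,b$ and operations $\beta\colon () \to (b)$ and $\gamma\colon () \to (a,b)$. Fix a machine, and linearly order its transitions and the edges of $G_1$ and $G_2$.

\begin{dfn}[Signature of a machine]
The signature $\Theta$ has the following sorts:
\begin{itemize}
\item the vertices of $G_1$ and $G_2$;
\item a \emph{key} $k_x$ for each edge $x$ of $G_1$ or $G_2$;
\item a \emph{lock} $\ell_e$ for each transition $e$;
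\item a sort $\star$.
\end{itemize}
Let $K_i$ be the word of all keys of $G_i$, and $L$ the word of all locks. For a state $q$, let $L_q$ be the word of the locks of the transitions that are \emph{not} incident to $q$. For a transition $e\colon q \to q'$, let $L^e$ be the word of all locks \emph{except} $\ell_e$, and let
\[
W_e := \begin{cases} (q'_1,\, k_{x(e)},\, q'_2,\, L^e) & \text{if $e$ has index 1}, \\ (q'_1,\, q'_2,\, k_{x(e)},\, L^e) & \text{if $e$ has index 2}. \end{cases}
\]
The operations are
\begin{itemize}
\item a constant for each key and each lock;
\item a source $s_q\colon () \to (q_1,q_2,L_q)$ for each state $q$;
\item a \emph{letter} $x\colon (v,k_x) \to (v',k_x)$ for each edge $x\colon v \to v'$ of $G_1$ or $G_2$;
\item a \emph{window} $w_e\colon W_e \to (\star)$ for each transition $e$.
\end{itemize}
This signature is finite and has no sinks.
\end{dfn}

\begin{comm}
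The word $W_e$ lacks the lock of $e$, so it can only accommodate $s_q$ when $q$ is an end of $e$. It lacks every key but one, so it can only accommodate the letter $x(e)$. That letter changes a sort, so it cannot be repeated.
\end{comm}

\begin{dfn}[Diagram of a configuration]
If a word is obtained from another by inserting keys and locks, we write $\iota$ for the planar diagram that inserts the corresponding constants. A composite of such diagrams is again of this form.

For an edge $x\colon v \to v'$ of $G_i$, let $\hat{x}\colon (v,K_i) \to (v',K_i)$ be the braided diagram that braids $k_x$ past the keys preceding it, applies $x$, and then undoes the braiding. By naturality of braidings with respect to constants,
\begin{equation} \label{eq:keys}
\iota \,;\, \hat{x} = x \,;\, \iota \colon\; (v,k_x) \to (v',K_i).
\end{equation}
For a path $u$, let $\hat{u}$ be the composite of the $\hat{x}$ along $u$. Given a configuration $z = (q,u_1,u_2)$, let
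\[
d(z) := s_q \,;\, \iota \,;\, (\hat{u}_1 \pl \hat{u}_2 \pl \id_L) \colon\; () \to V, \qquad V := (\bullet_1,K_1,\bullet_2,K_2,L).
\]
Finally, define a diagram over $\K \otimes \Theta$ by
\begin{equation} \label{eq:type}
\ulcorner z \urcorner := (a \otimes d(z)) \pl (\beta \otimes \star) \colon\; () \to (a \otimes V,\; b \otimes \star).
\end{equation}
\end{dfn}

\begin{lem} \label{lem:complete}
Let $z$ and $z'$ be joined by an edge labelled $e$. There is a braided derivation of $\K \wedge \Theta$ from $\ulcorner z \urcorner$ to $\ulcorner z' \urcorner$ in which every diagram, except the first and the last, contains a vertex $b \otimes w_e$.
\end{lem}
\begin{proof}
We treat a transition $e\colon q \to q'$ of index 1, the other case being identical. Let $x := x(e)$, $z = (q,xu_1,u_2)$, and $z' = (q',u_1,u_2)$. Since $\ell_e$ occurs neither in $L_q$ nor in $L_{q'}$, there are planar diagrams
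\[
g := s_q \,;\, \iota \,;\, (x \pl \id), \qquad g' := s_{q'} \,;\, \iota
\]
of type $() \to W_e$. By (\ref{eq:keys}), we have $d(z) = g;h$ and $d(z') = g';h$, where $h := \iota\,;(\hat{u}_1 \pl \hat{u}_2 \pl \id_L)$.

The rule $\beta \otimes w_e$ rewrites $(\beta \otimes W_e);(b \otimes w_e)$ to $\beta \otimes \star$. Applying it backwards takes $\ulcorner z \urcorner$ to
\[
E\big[(a \otimes g) \pl (\beta \otimes W_e)\big], \qquad \text{where } E := \square \,;\, \big((a \otimes h) \pl (b \otimes w_e)\big).
\]
The same holds for $\ulcorner z' \urcorner$, with $g'$ in place of $g$. Lemma \ref{lem:chi}, applied to $\beta$ and to $\gamma$, gives derivations
\[
(a \otimes g) \pl (\beta \otimes W_e) \;\longleftarrow\; (a \otimes g) \pl (b \otimes g) \;\longrightarrow\; \gamma \otimes W_e,
\]
and likewise for $g'$. The right-hand diagram does not depend on $g$. We join the two derivations there and place the result in the context $E$.
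\end{proof}

\subsection{Reading a configuration from a diagram}

Let $\mathcal{U}$ be the part of the symmetric derivation graph of $\K \wedge \Theta$ on \emph{all} the diagrams of the type in (\ref{eq:type}). It is a union of components.

\begin{dfn}[Tracks and strands]
We divide the sorts of $\Theta$ other than $\star$ into \emph{tracks}. The vertices of $G_i$ form one track, called \emph{stack $i$}, and each key and each lock is a track by itself. The word $V$ has exactly one sort in each track.

A letter has its $j$-th input and $j$-th output in the same track, for $j = 1,2$. In a diagram over $\K \otimes \Theta$, a \emph{strand} is a maximal sequence of wires obtained by passing through letters in this way. The \emph{$a$-side} consists of the wires of sorts $a \otimes c$ and the vertices $a \otimes \psi$; the \emph{$b$-side} is defined likewise. A \emph{$\gamma$-vertex} is one labelled $\gamma \otimes c$; it has one output on each side.
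\end{dfn}

\begin{lem} \label{lem:anatomy}
Every diagram in $\mathcal{U}$ has the following properties.
\begin{enumerate}
\item The $a$-side contains no window and no wire of sort $a \otimes \star$, and has exactly one strand in each track.
\item Either the $b$-side is a single wire, starting at $\beta \otimes \star$, or it contains exactly one window $b \otimes w_e$. In the second case we say that the diagram is \emph{open at $e$}.
\item If the diagram is open at $e\colon q \to q'$, the $b$-side has no wire of sort $b \otimes \ell_e$, all its letters are copies of $x(e)$, and each of its wires in stack $j$ has sort $b \otimes q_j$ or $b \otimes q'_j$.
\end{enumerate}
\end{lem}
\begin{proof}
No operation has an input of sort $\star$. Hence there is no wire of sort $a \otimes \star$, so no window on the $a$-side and no vertex $\gamma \otimes \star$. The only operations with inputs are letters and windows.Since diagrams are finite and acyclic, every strand on the $a$-side ends at an output of the diagram. There is one such output in each track, which proves the first claim.

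The only wire of sort $b \otimes \star$ is the last output. It starts at $\beta \otimes \star$ or at a window, and there can be no other window. Every other strand on the $b$-side must end at a window. This proves the second claim, and shows that, in a diagram open at $e$, these strands correspond to the entries of $W_e$.

The word $W_e$ does not contain $\ell_e$, and its only key is $k_{x(e)}$, so every letter is a copy of $x(e)$. The strand in stack $j$ ends with sort $q'_j$. Followed backwards, it can only change sort from the target of $x(e)$ to its source.
\end{proof}

\begin{dfn}[Configuration of a diagram]
Consider the two strands in stacks 1 and 2 on the $a$-side of a diagram in $\mathcal{U}$. The letters along them spell paths $u_1$ and $u_2$, ending at $\bullet_1$ and $\bullet_2$.

Each of the two strands starts at a vertex $a \otimes s_p$ or at a $\gamma$-vertex. Since $s_p$ has an output in both stacks, there are just two cases.
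\begin{itemize}
\item Both start at the same vertex $a \otimes s_p$. We define the \emph{state} of the diagram to be $p$.
\item They start at vertices $\gamma \otimes v_1$ and $\gamma \otimes v_2$. By Lemma \ref{lem:anatomy}, the diagram is open at some $e\colon q \to q'$, and $(v_1,v_2)$ is one of the distinct pairs $(q_1,q_2)$ and $(q'_1,q'_2)$. We define the \emph{state} to be $q$ or $q'$, accordingly.
\end{itemize}
In both cases, the state and the two paths form a configuration. This defines $\pi$ on the vertices of $\mathcal{U}$, and clearly $\pi(\ulcorner z \urcorner) = z$.
\end{dfn}

\begin{lem} \label{lem:sound}
A step in $\mathcal{U}$ either leaves $\pi$ unchanged, or connects two diagrams that are both open at the same $e$ and whose images are joined by an edge labelled $e$.
\end{lem}
\begin{proof}
For each operation $\psi\colon C \to D$ of $\Theta$, there are two rules:
\begin{align*}
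\beta \otimes \psi &\colon\; (\beta \otimes C) ; (b \otimes \psi) \Rightarrow \beta \otimes D, \\
\gamma \otimes \psi &\colon\; (\gamma \otimes C) ; \big((a \otimes \psi) \pl (b \otimes \psi)\big) \Rightarrow \gamma \otimes D.
\end{align*}
We examine each in turn.

\emph{Rule $\beta \otimes \psi$, where $\psi$ is not a window.} The $a$-side, the $\gamma$-vertices, and the window are unaffected, so $\pi$ is unchanged.

\emph{Rule $\beta \otimes w_e$.} Before the step, all inputs of the window come directly from $\beta$. After it, the $b$-side is a single wire. Neither diagram has a $\gamma$-vertex, so $\pi$ is read from the $a$-side alone, which is unaffected.

\emph{Rule $\gamma \otimes w_e$.} This never applies, by Lemma \ref{lem:anatomy}.

\emph{Rule $\gamma \otimes \psi$, where $\psi$ is the constant of a key or a lock.} The stack strands and the window are unaffected, so $\pi$ is unchanged.

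\emph{Rule $\gamma \otimes s_p$.} The paths $u_i$ are unaffected. Before the step, the state is $p$. After it, the stack strands start at $\gamma \otimes p_1$ and $\gamma \otimes p_2$, and the diagram is open at some $e$. Its $b$-side has a wire for every lock in $L_p$, so $\ell_e$ is not in $L_p$. This means that $p$ is an end of $e$, so the state is still $p$.

\emph{Rule $\gamma \otimes x$, for a letter $x$ of $G_i$.} Both diagrams have $\gamma$-vertices and the window lies in the context, so they are open at the same $e\colon q \to q'$. Before the step there is a letter $x$ on the $b$-side, so $x = x(e)$. On the $a$-side, stack $i$ then starts at $\gamma \otimes q_i$ and its first letter is $x$, so the state is $q$. After the step, it starts at $\gamma \otimes q'_i$ and has lost this letter, so the state is $q'$. The other stack is unaffected. The two configurations are therefore joined by an edge labelled $e$.
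\end{proof}

\subsection{The main theorem}

\begin{thm} \label{thm:simulation}
For every two-stack system there is a finite signature $\Theta$, with no sinks, such that $\K \wedge \Theta$ realises the graph of the system.
\end{thm}
\begin{proof}
By Lemma \ref{lem:machine}, it suffices to realise the configuration graph of a machine. Let $\Theta$ be its signature. By Lemma \ref{lem:sound}, $\pi$ extends to a map of graphs.

Given an edge labelled $e$ between $z$ and $z'$, take the derivation of Lemma \ref{lem:complete}. Its intermediate diagrams are open at $e$, so by Lemma \ref{lem:sound} its image only traverses edges labelled $e$. Two such edges never meet. The image is therefore a path from $z$ to $z'$ within the given edge, and is homotopic to it.
\end{proof}

\begin{thm} \label{thm:main}
There is a finite signature $\Theta$, with no sinks, such that the tensor product of the free theories on $\K$ and $\Theta$ has an undecidable word problem and no finite coherent presentation. This holds both for the tensor product of pros, which is a prob, and for the tensor product of props.
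\end{thm}
\begin{proof}
Apply Theorem \ref{thm:simulation} to the system of Lemma \ref{lem:bad-system}, and conclude by Proposition \ref{prop:obstruction}.
\end{proof}

\begin{comm}
The presentations $\K$ and $\Theta$ have no rules, so they are terminating, confluent, and coherent. Thus Theorem \ref{thm:main} refutes both forms of the conjecture.

It also shows that the resulting prop has no finite terminating and confluent presentation. For such a presentation, one could list the finitely many steps out of a symmetric diagram, compute normal forms, and compare them as graphs.
\end{comm}

\section{Free theories} \label{sec:free}

\subsection{Tame pairs}

\begin{dfn}[Tame pair]
The \emph{profile} of a signature is the subset of $\{\text{source},\text{sink}\}$ recording which of the two kinds of operation it contains. A pair of profiles is \emph{tame} if they are disjoint and each has at most one element. Equivalently, up to exchanging the two signatures, the first has no sinks and the second has no sources.
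\end{dfn}

\begin{dfn}[Shape of an interchange rule] \label{dfn:shape}
Suppose that $\Sigma$ has no sinks and $\Theta$ has no sources. Let $\varphi$ have $n$ inputs and $m \geq 1$ outputs, and let $\psi$ have $p \geq 1$ inputs and $q$ outputs.

The left side of $\varphi \otimes \psi$ consists of $p$ copies of $\varphi$ followed by $m$ copies of $\psi$. The $j$-th output of the $k$-th copy of $\varphi$ is the $k$-th input of the $j$-th copy of $\psi$. The right side consists of $n$ copies of $\psi$ followed by $q$ copies of $\varphi$, connected in the same manner. On both sides, there is exactly one directed path from each input to each output.
\end{dfn}

\begin{lem} \label{lem:termination}
Suppose that $\Sigma$ has no sinks and $\Theta$ has no sources. For a braided or symmetric diagram $f$ over $\Sigma \otimes \Theta$, let $\mu(f)$ be the number of directed paths from a $\Sigma$-vertex to a $\Theta$-vertex. Then $\mu$ strictly decreases along interchange steps.
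\end{lem}
\begin{proof}
Since the context is acyclic, a directed path meets the rewritten part in at most one segment. We compare paths that agree outside that part, in the notation of \S\ref{dfn:shape}.

Paths that avoid it, or pass through it, are in bijection before and after the step. A path that starts inside it and leaves by a given output can be completed in $p$ ways before the step, and in one way after. A path that enters by a given input and ends inside it can be completed in $m$ ways before, and in one way after. Finally, there are $pm \geq 1$ paths entirely inside it before the step, and none after.
\end{proof}

\begin{prop} \label{prop:tame}
Suppose that $\Sigma$ has no sinks and $\Theta$ has no sources. Then $\Sigma \wedge \Theta$, as a symmetric presentation, is terminating, confluent, and coherent. If $\Sigma$ and $\Theta$ are finite, its word problem is decidable.
\end{prop}
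\begin{proof}
We check the second hypothesis of Lemma \ref{lem:squier}. A step out of $f$ determines a copy of the left side of a rule in the graph of $f$, and its context is recovered by contracting this copy to a vertex.

In such a copy, every output of a $\Sigma$-vertex leads to a $\Theta$-vertex of the copy, and every input of a $\Theta$-vertex comes from a $\Sigma$-vertex of the copy. The copy is connected, because $m,p \geq 1$. So two copies that share a vertex share all their vertices. The labels then determine the rule, and the numbering of inputs and outputs determines the order of the vertices. The two steps are therefore equal.

If the two copies are disjoint, contract both. Wires enter a copy only at $\Sigma$-vertices and leave it only at $\Theta$-vertices, and each of the former has a wire to each of the latter. A directed cycle in the contracted graph would thus lift to one in $f$. Hence the contracted graph is a context with two holes, and the steps begin a Peiffer square.

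We conclude by Lemmas \ref{lem:squier} and \ref{lem:termination}. The word problem is solved by comparing normal forms.
\end{proof}

\subsection{The dichotomy}

\begin{exm} \label{exm:flux}
Let $\Sigma$ have one sort and three operations
\[
\mathsf{i}\colon () \to (1), \qquad \mathsf{t}\colon (1) \to (1), \qquad \mathsf{o}\colon (1) \to (),
\]
and let $\Theta$ have one sort and one operation $\mathsf{x}\colon (1) \to (1)$. Writing sequential composites as words, the rules of $\Sigma \wedge \Theta$ are
\begin{equation} \label{eq:flux}
\mathsf{ix} \Rightarrow \mathsf{i}, \qquad \mathsf{tx} \Rightarrow \mathsf{xt}, \qquad \mathsf{o} \Rightarrow \mathsf{xo}.
\end{equation}
The component $\Lambda_k$ of the diagram $\mathsf{i}\,\mathsf{t}^k\mathsf{o}$ in the symmetric derivation graph consists of the words
\[
\mathsf{i}\,\mathsf{x}^{n_0}\,\mathsf{t}\,\mathsf{x}^{n_1} \cdots \mathsf{t}\,\mathsf{x}^{n_k}\,\mathsf{o},
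\]
and its edges are the replacements of subwords according to (\ref{eq:flux}). These all lift to braided steps, so $\Sigma \wedge \Theta$ realises the disjoint union of the $\Lambda_k$.

Each edge moves one $\mathsf{x}$ across one of the other $k+2$ symbols, creating or destroying it at the two ends. Along a closed path, each $n_j$ returns to its initial value. So the net number of left-to-right crossings is the same at all $k+2$ symbols; call it the \emph{flux}.

The flux is additive and invariant under conjugation. It vanishes on closed paths of length less than $k+2$, since these leave some symbol uncrossed. The closed path that creates an $\mathsf{x}$, carries it across, and destroys it has flux 1. Hence $\Lambda_k$ is not $N$-simply connected for $N < k+2$.

By Proposition \ref{prop:obstruction}, this tensor product has no finite coherent presentation, either as a prob or as a prop.
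\end{exm}

\begin{thm} \label{thm:dichotomy}
For a pair of profiles $(P,P')$, the following are equivalent.
\begin{enumerate}
\item The pair is tame.
\item For all finite signatures $\Sigma$ and $\Theta$ with profiles contained in $P$ and $P'$, the symmetric presentation $\Sigma \wedge \Theta$ is coherent.
\item For all such $\Sigma$ and $\Theta$, the tensor product of the free props has a finite coherent presentation.
\end{enumerate}
\end{thm}
\begin{proof}
In the symmetric case, the derivation graph changes only by an isomorphism preserving Peiffer squares if we exchange the two factors, or if we exchange inputs and outputs in both. So the first condition implies the second by Proposition \ref{prop:tame}, and the second trivially implies the third.

Suppose that the pair is not tame. If one profile has two elements, Example \ref{exm:flux} violates the third condition. Otherwise, both profiles contain sources or both contain sinks. Then Theorem \ref{thm:main} or its dual violates it, since neither of its factors has a sink.
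\end{proof}

\section{Theories with relations} \label{sec:relations}

\begin{dfn}[Operadic presentation]
A planar presentation is \emph{operadic} if every operation and every rule has exactly one output. It is \emph{co-operadic} if every operation and every rule has exactly one input.

Operadic presentations present multi-sorted planar operads. Planar diagrams over an operadic signature are lists of planar trees, and are determined by their graphs. The dual statement holds in the co-operadic case.
\end{dfn}

\subsection{An operad and a co-operad}

Let $X = (\Sigma,R,Z)$ be operadic and $Y = (\Theta,R',Z')$ co-operadic. We treat the braided and symmetric cases together; in the latter, read ``permutation'' for ``braid''. Since braided diagrams are not determined by their graphs, we first explain how graphs may still be used.

\begin{dfn}[Marking] \label{dfn:marking}
An expression for a diagram, in terms of operations and braidings, has a graph. We may \emph{mark} some of its wires with new sorts, and some of its vertices, including the ends of the marked wires, with new operations of the appropriate types. This gives an expression over a larger signature.

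Two expressions for the same diagram are related by a finite sequence of axioms of braided, or symmetric, strict monoidal categories. The two sides of an axiom have canonically isomorphic graphs, and marking them in corresponding ways gives another instance of the axiom. It follows that there is an isomorphism between the graphs of the two expressions under which all corresponding markings are equal as diagrams.
\end{dfn}

\begin{lem} \label{lem:braided-branching}
Call a wire \emph{active} if it goes from a $\Sigma$-vertex to a $\Theta$-vertex. A diagram over $\Sigma \otimes \Theta$ admits an interchange step if and only if it has an active wire. The interchange rules satisfy the hypotheses of Lemma \ref{lem:squier}.
\end{lem}
\begin{proof}
The first hypothesis holds by Lemma \ref{lem:termination}. The left side of an interchange rule is now a pair of vertices joined by an active wire. Distinct active wires have no end in common, since $\Sigma$-vertices have one output and $\Theta$-vertices have one input.

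Given a set $W$ of active wires in an expression, mark each $w \in W$ with a new sort $e_w$, and mark its ends with new operations
\[
\varphi_w\colon A_w \to (e_w), \qquad \psi_w\colon (e_w) \to D_w.
\]
Let $F_W$ be the free theory on the enlarged signature. Let $F_W^\square$ be the free theory on $\Sigma \otimes \Theta$ with a hole $\square_w\colon A_w \to D_w$ for each $w \in W$. Define strict functors, fixing everything else, by
\begin{align*}
\mathrm{Sub}\colon F_W^\square \to F_W, &\qquad \square_w \mapsto \varphi_w;\psi_w, \\
\mathrm{Del}\colon F_W \to F_W^\square, &\qquad e_w \mapsto A_w, \quad \varphi_w \mapsto \id, \quad \psi_w \mapsto \square_w.
\end{align*}
Then $\mathrm{Del} \circ \mathrm{Sub}$ is the identity. There is also a monoidal natural transformation from $\mathrm{Sub} \circ \mathrm{Del}$ to the identity, with component $\varphi_w$ at $e_w$ and identity components at the old sorts; naturality is immediate on operations. Hence $\mathrm{Sub}$ is bijective on diagrams whose type involves only old sorts.

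So the marked diagram is $\mathrm{Sub}(E)$ for a unique context $E$, with one hole for each $w \in W$. Taking $W$ to be a single wire proves the first claim.

Now take two steps out of the same diagram, with contexts $E_1$ and $E_2$. By \S\ref{dfn:marking}, we can transport their active wires $w_1$ and $w_2$ to a single expression. If $w_1 = w_2$, the two rules agree and $E_1 = E_2$ by uniqueness.

Otherwise, $W = \{w_1,w_2\}$ gives a context $E$ with two holes. Filling the second hole with the left side of its rule gives a context for $w_1$, which equals $E_1$ by uniqueness. The same holds for $E_2$, so the steps begin a Peiffer square.
\end{proof}

\begin{lem} \label{lem:layered}
A diagram over $\Sigma \otimes \Theta$ has no active wire if and only if it is of the form
\begin{equation} \label{eq:layered}
\big((a_1 \otimes g_1) \pl \ldots \pl (a_n \otimes g_n)\big) \,;\, \xi \,;\, \big((f_1 \otimes d_1) \pl \ldots \pl (f_m \otimes d_m)\big),
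\end{equation}
where each $g_i$ is a planar diagram over $\Theta$ with one input, each $f_j$ is a planar diagram over $\Sigma$ with one output, and $\xi$ is a braid. This factorisation is unique.
\end{lem}
\begin{proof}
A diagram of this form has no active wire. Conversely, write a diagram with no active wire as a sequence of single vertices and braidings, in parallel with identities.

A $\Sigma$-vertex has one output, so naturality moves it past a subsequent braiding. It also commutes with a subsequent $\Theta$-vertex, as the two are not joined by a wire. We can thus move all $\Sigma$-vertices to the end and, dually, all $\Theta$-vertices to the beginning. The two outer factors are planar forests. Along each tree one component of the sort is constant, which gives (\ref{eq:layered}).

The two forests can be read from the graph, so they are unique. Every vertex is joined through its tree to an input or an output of the diagram, so an isomorphism between the graphs of two such factorisations is the identity on the forests.

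To recover $\xi$, mark all wires and vertices with distinct labels. Call the strands of $\xi$ the \emph{middle wires}; they are the leaves of both forests. Define a strict functor by sending each wire to the ordered list of the leaves of the subtree that it determines, and each vertex to an identity. It sends the marked diagram to $\xi$, with its strands labelled. By \S\ref{dfn:marking}, the two factorisations have the same $\xi$.
\end{proof}

\begin{thm} \label{thm:operad-cooperad}
Let $X$ be a coherent operadic presentation and $Y$ a coherent co-operadic presentation. Then $X \wedge Y$ is coherent, both as a braided and as a symmetric presentation.
\end{thm}
\begin{proof}
We work up to the homotopy generated by the Peiffer squares and the syzygies of $X \wedge Y$. An \emph{interchange derivation} is one that uses only interchange rules. A \emph{layered derivation} is one of the form (\ref{eq:layered}) in which the $g_i$ and $f_j$ are replaced by planar derivations of $Y$ and $X$. Its two ends have no active wire.

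We claim that every step $E[\rho \otimes c]$, for $\rho \in R$, is homotopic to a layered derivation preceded and followed by interchange derivations.

Regard the rules in $R$ as additional operations. The signature $\Sigma + R$ is still operadic, and the step determines a diagram $H$ over $(\Sigma + R) \otimes \Theta$. Any diagram $H$ over this signature evaluates, as in \S\ref{dfn:track}, to a class of derivations $[H]$: each $\rho \otimes c$ is interpreted as a step, and every other operation as a derivation of length 0.

If $H \to H'$ is an interchange step over $(\Sigma + R) \otimes \Theta$, then
\begin{equation} \label{eq:square}
[H] \cdot \chi^+ = \chi^- \cdot [H']
\end{equation}
for some interchange derivations $\chi^-$ and $\chi^+$. For a rule $\varphi \otimes \psi$ with $\varphi \in \Sigma$, this follows from (\ref{eq:functorial}). For a rule $\rho \otimes \psi$ with $\rho \in R$, it follows from (\ref{eq:functorial}) and the syzygy of the same name.

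By Lemmas \ref{lem:braided-branching} and \ref{lem:layered}, applied to $\Sigma + R$, interchange steps take $H$ to a diagram of the form (\ref{eq:layered}). The evaluation of that diagram is layered, so pasting the squares (\ref{eq:square}) proves the claim. The same holds, dually, for the steps $E[a \otimes \tau]$.

Now let $p$ be a closed derivation. If it uses only interchange rules, it is null-homotopic by Lemmas \ref{lem:braided-branching} and \ref{lem:squier}. Otherwise, by the claim, it is conjugate to a cyclic composite of layered derivations separated by interchange derivations.

Each of these interchange derivations joins two diagrams that are normal for the interchange rules. By the same two lemmas, it is closed and null-homotopic. So $p$ is conjugate to a closed composite of layered derivations.

By the uniqueness in Lemma \ref{lem:layered}, these all have the same braid, and their components can be concatenated tree by tree. By (\ref{eq:functorial}), their composite is a single layered derivation whose components are \emph{closed} planar derivations of $X$ and $Y$. These are null-homotopic, because $X$ and $Y$ are coherent. The functors $- \otimes d$ and $a \otimes -$ carry Peiffer squares and syzygies in context to those of $X \wedge Y$, so $p$ is null-homotopic.
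\end{proof}

\begin{cor}
The braided and the symmetric theory of bialgebras have coherent presentations with 4 operations, 10 rules, and 16 syzygies.
\end{cor}
\begin{proof}
The theory of monoids has an operadic presentation with two operations and three rules. By Mac Lane's coherence theorem \cite[Section VII.2]{Mac71}, it is coherent with two syzygies, the pentagon and the triangle. Apply Theorem \ref{thm:operad-cooperad} to this presentation and its dual. The syzygies are the two pentagons, the two triangles, and the twelve mixed syzygies found in \cite[Section 6]{Had21}.
\end{proof}

\subsection{Two operads} \label{sec:two-operads}

\begin{thm} \label{thm:two-operads}
There is a finite, one-sorted operadic presentation $X$, which is terminating, confluent, and coherent with no syzygies, with the following property. For every finite operadic presentation $Y$ containing a constant, the tensor product presented by $X \wedge Y$ has an undecidable word problem and no finite coherent presentation, both as a prob and as a prop.
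\end{thm}
\begin{proof}
Take the disjoint union of a finite semigroup presentation with undecidable word problem and of the presentation (\ref{eq:flux}). Let $\mathcal{A}$ be its alphabet and $u_j = v_j$ its relations. Let $\Gamma$ be the graph on $\mathcal{A}^*$ with an edge between $wu_jw'$ and $wv_jw'$ for each $(w,j,w')$.

Connectivity in $\Gamma$ is undecidable. Moreover, $\Gamma$ has all the graphs $\Lambda_k$ of Example \ref{exm:flux} as components, so it is not $N$-simply connected for any $N$.

Let $X$ have one sort $1$, a unary operation for each element of $\mathcal{A}$, two constants $\kappa$ and $\kappa'$, a binary operation $m_j$ for each relation, and the rules
\[
(\id \pl \kappa) \,;\, m_j \Rightarrow u_j, \qquad (\id \pl \kappa') \,;\, m_j \Rightarrow v_j.
\]
Each step removes a binary vertex, and distinct steps out of a forest involve disjoint sets of vertices. So Lemma \ref{lem:squier} applies to $X$.

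Let $e\colon () \to (d)$ be a constant of $Y$. By Proposition \ref{prop:obstruction}, it suffices to show that $X \wedge Y$ realises $\Gamma$. Let $\mathcal{U}$ consist of all symmetric diagrams of type $(1 \otimes d) \to (1 \otimes d)$.

Every operation has one output, so such a diagram has a unique directed path from its input to its output. Define $\pi$ by reading a word along this path:
\begin{itemize}
\item a vertex $x \otimes c$ with $x \in \mathcal{A}$ contributes $x$;
\item a vertex $m_j \otimes c$, entered through its first input, contributes $u_j$;
\item every other vertex contributes the empty word.
\end{itemize}
A step whose hole is off the path does not change this word. Neither does a rule of $Y$, nor the first rule for $m_j$. For an interchange rule, the path meets one copy of the operation of $X$ on each side, and enters it through the same input, so the word is again unchanged. The second rule for $m_j$ replaces a subword $u_j$ with $v_j$. Thus $\pi$ is a map of graphs.

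For $w \in \mathcal{A}^*$, let $\ulcorner w \urcorner := w \otimes d$. The interchange rules of the constants are
\[
1 \otimes e \Rightarrow \kappa \otimes d, \qquad 1 \otimes e \Rightarrow \kappa' \otimes d.
\]
So we can pass from $u_j \otimes d$ to $v_j \otimes d$ by applying the first rule for $m_j$ backwards, exchanging $\kappa$ for $\kappa'$ in two steps, and applying the second rule. Placed in context, this lifts any edge of $\Gamma$ to a derivation whose image is that edge.
\end{proof}

\begin{rmk}
The theorem applies when $Y$ presents monoids, or merely pointed objects. The diagrams in its proof are unary operations, and the tensor product of props extends the Boardman--Vogt product \cite[Proposition 40]{HR15}. So the undecidability also holds for the Boardman--Vogt product of the symmetric operads generated by $X$ and $Y$.
\end{rmk}

\end{document}
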